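\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\E}{{\sf E}}
\newcommand{\Prob}{{\sf P}}
\newcommand{\state}{{\sf X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\clL}{\mathcal{L}}
\newcommand{\clQ}{\mathcal{Q}}
\newcommand{\clF}{\mathcal{F}}
\newcommand{\LV}{L_\infty^V}
\newcommand{\barM}{\overline{M}}
\newcommand{\bfPhi}{\boldsymbol{\Phi}}
\newcommand{\opnorm}[1]{|\!|\!|#1|\!|\!|_V}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title{The ODE Method\\ and a Drift Inequality for Products of Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of the stability theorem of Huang,
Kontoyiannis and Meyn for linear recursions driven by a geometrically
ergodic Markov chain. The results are as follows:
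\begin{description}
\item[(i)]
Stability for small gains follows from one first-order expansion, with no
perturbation theory.
\item[(ii)]
The gains for which the second-moment operator has spectral radius below
one form a bounded open set. For all of them the mean-square error
converges, and the recursion couples to a stationary process,
geometrically fast.
\item[(iii)]
The remaining assertion of the theorem, instability outside the closure of
this set, is false as originally stated. We give a counterexample, and
prove the assertion under added hypotheses, none of which can be dropped.
\end{description}
The only result needed from Markov chain theory is the $V$-uniform ergodic
theorem.
\end{abstract}

\section{Introduction}

The error of a linear stochastic approximation algorithm with constant
gain $\alpha$ obeys a recursion in $\R^k$,
\begin{equation}
X_{t+1}=A_tX_t+W_{t+1},\qquad A_t:=I-\alpha M_t ,
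\label{e:rec}
\end{equation}
driven by random matrices $\{M_t\}$ and a disturbance $\{W_t\}$. In the
LMS algorithm, for instance, $M_t=\phi_t\phi_t^T$ with $\phi_t$ the
regression vector. The solution from $X_0=\gamma$ is
\begin{equation}
X_t=G_{t,0}\,\gamma+\sum_{j=1}^tG_{t,j}W_j ,
\qquad G_{t,j}:=A_{t-1}\cdots A_j,\quad G_{t,t}:=I,
\label{e:sol}
\end{equation}
so stability is a question about products of random matrices.

The ODE method \cite{lju} predicts that these products decay for small
$\alpha$ whenever $\dot\gamma_t=-\barM\gamma_t$ is asymptotically stable,
where $\barM$ is the steady-state mean of $M_t$. Building on Moustakides
\cite{mou}, Huang, Kontoyiannis and Meyn \cite[Theorem~2.2]{hkm} gave a
precise form of this prediction for bounded matrices driven by a
geometrically ergodic chain. Their proof is an outline. For small gains it
perturbs an eigenvalue of multiplicity $k^2$ of an operator on a weighted
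function space, a step carried out when the eigenvalues of $\barM$ are
real and distinct.

Other approaches ask more of the chain. Srikant and Ying \cite{sy} and
Huo, Chen and Xie \cite{hcx} assume mixing that is uniform in the initial
state, and bounded disturbances. Kong and Srikant \cite{ks} assume bounded
solutions to Poisson's equation. The closest result is that of Durmus,
Moulines, Naumov, Samsonov and Wai \cite{dmnsw}. It covers unbounded
matrices, varying gains and all moments, but requires a super-Lyapunov
drift condition. Its proof combines a block decomposition with Rosenthal
inequalities and exponential supermartingales.

Our proof rests on the observation that $|v|^2(1+4\alpha KV(x))$ is a
Lyapunov function for the undisturbed recursion, sampled every $N$ steps.
Here $|v|^2$ is a Lyapunov function for the ODE, $V$ is one for the chain,
and $K,N$ do not depend on $\alpha$. The averaging error over a block is
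of order $\alpha V(x)$, which is just what the drift of the second factor
can absorb. Only first moments of additive functionals are needed.

Several ingredients are borrowed. Tuning $\beta$ in a weight $1+\beta V$
is the device used by Hairer and Mattingly \cite{hm} to prove Harris'
theorem. Expansion over blocks is standard \cite{gl,dmnsw}, as is the
backward series for the stationary solution \cite{bra,hkm}. The operators
and the set of gains below are those of \cite{hkm}. For finite chains, the
spectral criterion for mean-square stability is classical \cite{cf}; on
infinite state spaces the usual notions of stability are known to differ
(see the discussion in \cite{xhz}).

After stating the theorem and deriving the consequences of the spectral
criterion, we take up three questions:
\begin{description}
\item[(i)] Why does the criterion hold for small gains?
\item[(ii)] Why does it fail for all large gains?
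\item[(iii)] When does its failure make the recursion unstable?
\end{description}
The last two correspond to assertions of \cite[Theorem~2.2]{hkm} that the
outline there does not address.

\section{Linear Theory}

Let $\bfPhi=\{\Phi_t\}$ be a Markov chain on a general state space
$\state$, with transition kernel $P$ and natural filtration $\{\clF_t\}$.
We take $M_t=m(\Phi_t)$ and $W_t=w(\Phi_t)$, where $m$ and $w$ are
measurable and $m$ is bounded. The Euclidean norm and the induced matrix
norm are both written $\|\cdot\|$. The letter $C$ denotes finite constants
that may change from line to line.

\subsection{Some operator theory}

As in \cite{hkm}, the chain is $\psi$-irreducible and aperiodic, and has a
Lyapunov function $V\colon\state\to[1,\infty)$ with
$PV\le\lambda V+b\ind_S$, for some $\lambda<1$, $b<\infty$ and small set
$S$. Let $\LV$ be the space of measurable functions, with scalar, vector or
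matrix values, for which $\|f\|_V:=\sup_x\|f(x)\|/V(x)$ is finite. The
$V$-uniform ergodic theorem \cite[Theorem~16.0.1]{mt} gives an invariant
probability $\pi$ with $\pi(V)<\infty$, and constants $B<\infty$,
$\rho\in(0,1)$, such that for scalar $f\in\LV$,
\begin{equation}
|P^tf(x)-\pi(f)|\le B\rho^t\|f\|_V\,V(x),\qquad x\in\state,\ t\ge0 .
\label{e:erg}
\end{equation}
In particular $P^tV\le CV$, uniformly in $t$.

In \cite{hkm}, $V$ is normalized without loss of generality so that
$\pi(V^2)<\infty$. The standard way to do this is to replace $V$ by its
square root, which is again a Lyapunov function by Jensen's inequality.
Then \eqref{e:erg} holds for both $V$ and $V^2$, so that
\begin{equation}
\pi(V^2)<\infty
\qquad\text{and}\qquad
\sup_tP^tV^2(x)<\infty,\quad x\in\state .
\label{e:norm}
\end{equation}
We assume \eqref{e:norm}. The case where only its first half is assumed is
settled at the end of Section~\ref{s:ex}.

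Define operators on vector-valued and matrix-valued functions in $\LV$,
respectively, by
\[
\clL_\alpha f(x):=\E_x[A_1^Tf(\Phi_1)],
\qquad
\clQ_\alpha f(x):=\E_x[A_1^Tf(\Phi_1)A_1].
\]
Let $\xi_\alpha$ and $\xi^Q_\alpha$ be their spectral radii, and set
\[
O:=\{\alpha\in\R:\xi^Q_\alpha<1\}.
\]
With $\Pi_n:=A_n\cdots A_1$, the Markov property gives
$\clL_\alpha^nf(x)=\E_x[\Pi_n^Tf(\Phi_n)]$ and
$\clQ_\alpha^nf(x)=\E_x[\Pi_n^Tf(\Phi_n)\Pi_n]$. The operator norm of
$\clQ^n_\alpha$ is therefore
\begin{equation}
q_n:=\opnorm{\clQ_\alpha^n}
=\sup_{x\in\state,\ \|v\|=1}\frac{\E_x[\|\Pi_nv\|^2V(\Phi_n)]}{V(x)} .
\label{e:q}
\end{equation}
Here ``$\le$'' is the Cauchy--Schwarz inequality, and ``$\ge$'' follows on
taking $f=VI$. By submultiplicativity,
$\xi^Q_\alpha=\lim_nq_n^{1/n}=\inf_nq_n^{1/n}$.

The following condition, of Doeblin--Fortet type, is used only for
instability.
\begin{description}
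\item[(D)]
There is $N\ge1$ such that, for every $\varepsilon>0$ and some
$K_\varepsilon<\infty$,
\[
P^Nf\le\varepsilon\|f\|_V\,V+K_\varepsilon\pi(f)
\qquad\text{for all non-negative }f\in\LV .
\]
\end{description}
It holds whenever $P^N(x,\cdot)\le K\pi$ for all $x$. This covers finite
aperiodic chains whose states all communicate, and sliding windows of an
i.i.d.\ sequence, such as the LMS example of \cite{hkm}. It also holds if,
for each $\varepsilon$, we have $PV\le\varepsilon V$ outside a set on
which $P(x,\cdot)\le K_\varepsilon\pi$. An example is a stable scalar
Gaussian AR(1) process with $V(x)=e^{|x|}$.

\begin{theorem}
\label{t:main}
Suppose that the eigenvalues of $\barM:=\pi(m)$ have positive real parts,
and that $\|w\|^2\in\LV$. Then $O$ is bounded and open, it contains
$(0,\alpha_0)$ for some $\alpha_0>0$, and:
\begin{description}
\item[(i)]
If $\alpha\in O$, then $\xi_\alpha<1$, and there is $\sigma_\alpha^2<\infty$
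such that $\E_x[\|X_t\|^2]\to\sigma^2_\alpha$ geometrically fast, for
every initial condition $\Phi_0=x$, $X_0=\gamma$.
\item[(ii)]
If $\alpha\in O$ and $\bfPhi$ is stationary, then \eqref{e:rec} has a
stationary solution $\{X^\alpha_t\}$, and $\E[\|X_t-X_t^\alpha\|^2]\to0$
geometrically fast for every $X_0=\gamma$. This convergence also holds
given $\Phi_0=x$, for every $x$.
\item[(iii)]
Assume {\rm(D)}. Let $\{W_t:t\ge1\}$ be i.i.d., independent of $\{M_t\}$,
with non-singular covariance $\Sigma_W$. If $\alpha\notin O$, then
$\E_x[\|X_t\|^2]\to\infty$ for every initial condition.

Without these assumptions on the disturbance, {\rm(D)} and
$\xi^Q_\alpha>1$ imply that $\E_x[\|X_t\|^2]$ is unbounded for some
initial condition.
\end{description}
\end{theorem}

Apart from (iii), this contains every assertion of
\cite[Theorem~2.2]{hkm}, and it allows complex eigenvalues.\footnote{In
\cite{hkm}, $\alpha_0$ is taken from an earlier existence statement that
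is unaffected by decreasing $\alpha_0$. The assertion is thus that $O$
contains some interval $(0,\alpha_0)$.} The original (iii) claims
unboundedness whenever $\alpha\notin\overline O$ and the disturbance is
i.i.d.\ with non-zero covariance. Section~\ref{s:ex} shows that this is
false, however $O$ and $V$ are chosen.

\begin{proof}[Proof of Theorem~\ref{t:main}]
The operator $\clQ_\alpha^n$ is a polynomial in $\alpha$ with bounded
operators as coefficients, so $O=\bigcup_n\{\alpha:q_n<1\}$ is open.
Theorems~\ref{t:small} and~\ref{t:large} below show that $O$ contains an
interval $(0,\alpha_0)$ and is bounded. Part (iii) is proved in
Section~\ref{s:inst}. Here we prove (ii) and then (i).

Fix $\alpha\in O$ and $r\in(0,1)$ with $r^2>\xi^Q_\alpha$, so that
$q_n\le Cr^{2n}$. If $Z$ is an $\clF_j$-measurable vector, then
\eqref{e:q}, applied at time $j$ to $A_jZ$, gives
\begin{equation}
\E[\|G_{t,j}Z\|^2\mid\clF_j]\le Cr^{2(t-j)}V(\Phi_j)\|Z\|^2,\qquad t\ge j.
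\label{e:decay}
\end{equation}
Write $\|\cdot\|_{2,x}$ and $\|\cdot\|_{2,\pi}$ for the $L_2$ norms under
$\Prob_x$ and $\Prob_\pi$, and extend the stationary process to negative
times.\footnote{Only the Euclidean variables $(M_j,W_j)$ are needed for
$j<0$, so this requires no assumption on $\state$.} For the rest of this
proof, constants may depend on $x$ and $\gamma$. Taking $Z=W_j$ and using
\eqref{e:norm},
\begin{equation}
\|G_{t,j}W_j\|_{2,\pi}\le Cr^{t-j}\quad(j\le t),
\qquad
\|G_{t,j}W_j\|_{2,x}\le Cr^{t-j}\quad(1\le j\le t).
\label{e:terms}
\end{equation}
Hence $X_t^\alpha:=\sum_{j\le t}G_{t,j}W_j$ converges in $L_2$, and is a
stationary solution of \eqref{e:rec}. Moreover,
\[
X_t-X_t^\alpha
=G_{t,0}(\gamma-X_0^\alpha)
=G_{t,0}\,\gamma-\sum_{j\le0}G_{t,j}W_j .
\]
The last expression gives $\|X_t-X_t^\alpha\|_{2,\pi}\le Cr^t$. Choose a
version of the conditional law of $X^\alpha_0$ given $\Phi_0=x$ that has a
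finite second moment for every $x$. Then the middle expression and
\eqref{e:decay} give the same bound given $\Phi_0=x$. This proves (ii).

For (i), the Cauchy--Schwarz inequality shows that, for a unit vector $v$,
\[
|v^*\clL_\alpha^nf(x)|
\le\|f\|_V\,\E_x[\|\Pi_nv\|V(\Phi_n)]
\le\|f\|_V\,\bigl(q_nV(x)P^nV(x)\bigr)^{1/2}.
\]
Since $P^nV/V$ is uniformly bounded, $\xi_\alpha\le(\xi^Q_\alpha)^{1/2}<1$.

Finally, set $\sigma_\alpha:=\|X_0^\alpha\|_{2,\pi}$. For $1\le n\le t$,
let $Y_{t,n}:=\sum_{j=t-n+1}^tG_{t,j}W_j$. By \eqref{e:decay} and
\eqref{e:terms}, both $\|X_t-Y_{t,n}\|_{2,x}$ and
$\|X_t^\alpha-Y_{t,n}\|_{2,\pi}$ are at most $Cr^n$. Since $Y_{t,n}$ is a
function of $\Phi_{t-n+1},\dots,\Phi_t$,
\[
\|Y_{t,n}\|_{2,x}^2=P^{t-n}s_n(x),\qquad
\|Y_{t,n}\|_{2,\pi}^2=\pi(s_n),\qquad
\text{where }s_n(y):=\E_y[\|Y_{n,n}\|^2].
\]
As $m$ is bounded and $\|w\|^2\in\LV$, we have $\|s_n\|_V\le L^n$ for some
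$L\ge1$. So \eqref{e:erg} gives
\[
\bigl|\,\|X_t\|_{2,x}-\sigma_\alpha\bigr|\le Cr^n+C(L^n\rho^{t-n})^{1/2}.
\]
Take $n=\lceil\delta t\rceil$, with $\delta\in(0,1)$ so small that
$L^\delta\rho^{1-\delta}<1$. Both terms then decay geometrically in $t$.
\end{proof}

\subsection{Small gains}

Stability of the ODE enters through its quadratic Lyapunov function. The
positive definite matrix $H:=\int_0^\infty e^{-s\barM^T}e^{-s\barM}\,ds$
satisfies $\barM^TH+H\barM=I$. Write $|v|^2:=v^THv$.

\begin{theorem}
\label{t:small}
Suppose that the eigenvalues of $\barM$ have positive real parts. There
are $K>0$, $N\ge1$ and $\alpha_0\in(0,1)$ such that, for
$0<\alpha<\alpha_0$, the weight $U:=1+4\alpha KV$ satisfies
\begin{equation}
\E_x[\,|\Pi_Nv|^2\,U(\Phi_N)]\le(1-\alpha)\,|v|^2\,U(x),
\qquad x\in\state,\ v\in\R^k .
\label{e:drift}
\end{equation}
Consequently $\xi^Q_\alpha\le(1-\alpha)^{1/N}<1$.
\end{theorem}

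\begin{proof}
We may assume $|v|=1$. The functions $f_v(x):=2v^THm(x)v$ are uniformly
bounded, and $\pi(f_v)=\|v\|^2\ge c:=1/\|H\|$. Summing \eqref{e:erg} gives
$K>0$, independent of $N$ and $v$, with
\[
\sum_{i=1}^NP^if_v\ge cN-KV .
\]
Fix $N$ so large that $cN\ge1+4K\pi(V)$ and $P^NV\le\frac14V+\pi(V)$.
Since $m$ is bounded, multiplying out gives, for $0<\alpha<1$,
\[
|\Pi_Nv|^2\,U(\Phi_N)
\le1-\alpha\sum_{i=1}^Nf_v(\Phi_i)+4\alpha KV(\Phi_N)+C\alpha^2V(\Phi_N),
\]
with $C$ independent of $\alpha$ and $v$. Taking expectations,
\begin{align*}
\E_x[\,|\Pi_Nv|^2\,U(\Phi_N)]
&\le1-\alpha\bigl(cN-KV(x)\bigr)+\alpha K\bigl(V(x)+4\pi(V)\bigr)
   +C\alpha^2V(x)\\
&\le1-\alpha+(2K+C\alpha)\,\alpha V(x).
\end{align*}
This is at most $(1-\alpha)U(x)$ once $2K+C\alpha\le4K(1-\alpha)$, which
proves \eqref{e:drift}.

For fixed $\alpha$, the weight $U$ is comparable to $V$, and $|\cdot|$ is
comparable to $\|\cdot\|$. Iterating \eqref{e:drift} over $j$ blocks thus
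gives $q_{jN}\le C_\alpha(1-\alpha)^j$.
\end{proof}

\subsection{Large gains}

Determinants reduce the boundedness of $O$ to a scalar question.

\begin{theorem}
\label{t:large}
If $\trace\barM\ne0$, then $O$ is bounded.
\end{theorem}

\begin{proof}
Let $\alpha\in O$ and $\Delta_n:=|\det\Pi_n|^{2/k}\le\|\Pi_n\|^2$, with
$\Delta_0=1$. The function $h(x):=\sum_{n\ge0}\E_x[\Delta_n]$ takes values
in $[1,\infty)$, by \eqref{e:q}. Determinants are multiplicative, so
$\E_x[\Delta_nh(\Phi_n)]\le h(x)$. Dividing by $h(x)$ and integrating,
\[
\E_\pi[\Delta_n\ind_F]\le1,\qquad\text{where }F:=\{h(\Phi_n)\ge h(\Phi_0)\}.
\]
If $\Phi_0$ and $\Phi_n$ were independent, $F$ would have probability at
least $\frac12$ by symmetry. Applying \eqref{e:erg} to the indicator of
$\{y:h(y)\ge h(x)\}$ and integrating over $x$, we get
$\Prob_\pi(F)\ge\frac12-B\rho^n\pi(V)$. By Markov's inequality,
\[
\Prob_\pi\{\Delta_n\ge4\}\le\tfrac34+B\rho^n\pi(V),\qquad\alpha\in O .
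\]
Now $\det\Pi_n$ is a polynomial in $\alpha$ whose linear coefficient is
$-T_n$, where $T_n:=\sum_{i=1}^n\trace M_i$. On $\{T_n\ne0\}$ we therefore
have $\Delta_n\to\infty$ as $|\alpha|\to\infty$. If $O$ were unbounded,
Fatou's lemma would give $\Prob_\pi\{T_n\ne0\}\le\frac34+B\rho^n\pi(V)$
for every $n$. But $T_n$ has mean $n\trace\barM$ and, by \eqref{e:erg},
variance at most $Cn$. So this probability tends to one, a contradiction.
\end{proof}

\subsection{Instability}
\label{s:inst}

The radius $\xi^Q_\alpha$ involves the worst initial state, which may vary
with the horizon. Condition (D) lets us pass to fixed or typical initial
states. Set $g_n(x):=\E_x[\|A_n\cdots A_0\|^2]$.

\begin{theorem}
\label{t:conv}
Assume {\rm(D)}.
\begin{description}
\item[(i)] If $\pi(g_n)\to0$, then $\xi^Q_\alpha<1$.
\item[(ii)] If $\sup_ng_n(x)<\infty$ for every $x$, then $\xi^Q_\alpha\le1$.
\end{description}
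\end{theorem}

\begin{proof}
Let $u_n(x):=\E_x[\|A_n\cdots A_0\|^2V(\Phi_n)]$. By \eqref{e:q},
$q_{n+1}\le\|Pu_n\|_V\le C\|u_n\|_V$. Let $\ell\ge1$ be a uniform bound on
$\|A_t\|^2$, and take $\varepsilon=\frac12\ell^{-N}$ in (D). In $u_{n+N}$
we may bound the last $N$ factors by $\ell^N$ and apply (D) to $V$. We may
instead bound the first $N$ factors and apply (D) to $u_n$. These give,
respectively,
\begin{equation}
u_{n+N}\le\tfrac12u_n+C_1g_n ,
\qquad
\|u_{n+N}\|_V\le\tfrac12\|u_n\|_V+C_1\pi(u_n),
\label{e:two}
\end{equation}
with $C_1$ independent of $n$. In case (i), the first inequality gives
$\pi(u_n)\to0$. The second then gives $\|u_n\|_V\to0$, so $q_n<1$ for some
$n$.

In case (ii), the first inequality shows that $u^*:=\sup_nu_n$ is finite
everywhere. Choose $R$ with $C_1\pi(V\ind\{u^*>R\})\le\frac14$. Then
$C_1\pi(u_n)\le C_1R+\frac14\|u_n\|_V$, and the second inequality shows
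that $\|u_n\|_V$ is bounded. Hence so is $q_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\,{\rm(iii)}]
Given $\{M_t\}$, the terms in \eqref{e:sol} are independent, so their
variances add. Thus
\[
\E_x[\|X_t\|^2]
\ge\lambda_{\min}(\Sigma_W)\sum_{j=1}^{t-1}\E_x[\|G_{t,j}\|^2]
=\lambda_{\min}(\Sigma_W)\sum_{n=0}^{t-2}P^{t-1-n}g_n(x).
\]
By \eqref{e:erg} and Fatou's lemma, the lower limit of the last sum is at
least $\sum_n\pi(g_n)$. This is infinite for $\alpha\notin O$, by
Theorem~\ref{t:conv}\,(i).

For a general disturbance, suppose that $\E_x[\|X_t\|^2]$ is bounded for
every initial condition. Subtracting the solutions started at $\gamma$ and
at $0$ shows that $\E_x[\|G_{t,0}\gamma\|^2]$ is bounded for all
$x,\gamma$. Theorem~\ref{t:conv}\,(ii) then gives $\xi^Q_\alpha\le1$.
\end{proof}

\subsection{Illustrative examples}
\label{s:ex}

\paragraph{The original instability assertion is false.}
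Let $\{J_t\}$ be the chain on $\{0,1,2,\dots\}$ that moves from $j$ to
$j+1$ or to $0$, each with probability $\frac12$. Let $\{W_t\}$ be i.i.d.\
fair signs, independent of $\{J_t\}$, and take $\Phi_t=(J_t,W_t)$. The
whole state space is small, so $V\equiv1$ is a Lyapunov function. Let
$k=1$ and
\[
M_t=\begin{cases}
1&\text{if $J_t\in\{0,1,4,9,\dots\}$,}\\
3&\text{otherwise.}
\end{cases}
\]
All assumptions of \cite[Theorem~2.2]{hkm} hold. Fix any initial
condition, with $J_0=s$.

First let $\alpha>0.9$ and $\alpha\ne1$. Keep only the variance
contributed by $W_1$, and only the event that the chain climbs for $t$
steps. The climb meets at most $\sqrt{s+t}$ squares, so
\[
\E_x[X_{t+1}^2]\ge\E_x[\Pi_t^2]
\ge\Bigl(\frac{(3\alpha-1)^2}{2}\Bigr)^te^{-C\sqrt{s+t}}\longrightarrow\infty .
\]
Any open set on which conclusion (i) holds therefore misses
$(0.9,\infty)$, and $\alpha=1$ lies outside its closure.

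Now let $\alpha=1$. Then $A_t=0$ when $J_t$ is a square, and $A_t=-2$
otherwise. Let $d(j):=j-\lfloor\sqrt j\rfloor^2\le2\sqrt j$. A non-square
$j$ can be entered only from $j-1$, and then $d(j)=d(j-1)+1$. Induction on
$t$ gives
\[
|X_{t+1}|+1\le2(1+|\gamma|)\,2^{d(J_t)} .
\]
Also $\Prob_x\{J_t=j\}\le2^{s-j}$ for all $t$ and $j$. Hence
\[
\sup_t\E_x[X_{t+1}^2]\le4(1+|\gamma|)^2\sum_{j\ge0}2^{s-j}\,16^{\sqrt j}<\infty .
\]
The second moment is thus bounded for \emph{every} initial condition,
contrary to \cite[Theorem~2.2\,(iii)]{hkm}. The disturbance is independent
of $\{M_t\}$ and non-degenerate, so (D) cannot be dropped from
Theorem~\ref{t:main}\,(iii).

\paragraph{The assumptions on the disturbance.}
Let $\{\Phi_t\}$ be i.i.d.\ and uniform on a finite set $\state$ of unit
vectors in $\R^2$, so that (D) holds. Take $w(x)=x$ and $m(x)=3I-2xx^T$.
For $\alpha=1$ we have $A_tW_t=0$, so the solution from $\gamma=0$ is the
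bounded sequence $X_t=W_t$, $t\ge1$.

If $\state=\{\pm e_1\}$, then $M_t={\rm diag}(1,3)$ and $O=(0,\frac23)$.
The disturbance is independent of $\{M_t\}$, and its covariance is
non-zero but singular. If $\state=\{\pm e_1,\pm e_2\}$, then
$\E[A_t^TA_t]=(1-4\alpha+5\alpha^2)I$ and $O=(0,\frac45)$. The covariance
is non-singular, but independence fails. In both cases
$1\notin\overline O$, so neither assumption can be dropped from the first
statement in Theorem~\ref{t:main}\,(iii).

\paragraph{The normalization of $V$.}
Suppose that \eqref{e:norm} is weakened to $\pi(V^2)<\infty$. Its second
half was used only for the bound under $\Prob_x$ in \eqref{e:terms}, which
enters only the limit in (i). The function $\sum_{t\ge1}t^{-2}P^tV^2$ is
$\pi$-integrable, so $P^tV^2(x)\le C_xt^2$ for $\pi$-almost every $x$. At
such $x$ that bound acquires a harmless factor $t$. Thus all of
Theorem~\ref{t:main} remains true, with the limit in (i) holding for
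$\pi$-almost every $x$.

The exceptional set cannot then be removed. On $\{*,0,1,2,\dots\}$, let
$0$ be absorbing, let each $j\ge1$ move to $j-1$, and let $*$ move to
$j\ge1$ with probability $c\,4^{-j}j^{-2}$, where $c$ is a normalizing
constant. Take $V(j)=4^j$ and $V(*)=4PV(*)$. Then
$PV\le\frac14V+\ind_{\{0\}}$ and $\pi(V^2)=1$. Let $w(j)=2^j$ and
$w(*)=0$, and let $m=1$ at $0$ and $m=-1$ elsewhere. Start from $\Phi_0=*$
and $\gamma=0$. On the event $\{\Phi_1=t\}$ we have
$X_{t+1}\ge2^t(1+\alpha)^t$, so for every $\alpha>0$,
\[
\E_*[X_{t+1}^2]\ge c\,t^{-2}(1+\alpha)^{2t}\longrightarrow\infty .
\]

\end{document}
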